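\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{mainthm}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Remark}[theorem]{Remark}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\cF{\mathcal{F}}
\def\ud{\mathrm{d}}

\keywords{Partial hyperbolicity, neutral center, complete foliation, leaf space}

\begin{document}

\title[Center stable leaves for a neutral center]{A short proof of Zhang's theorem on partially hyperbolic diffeomorphisms with neutral center}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
J. Zhang proved that a partially hyperbolic diffeomorphism of a closed 3-manifold with neutral center has complete center stable and center unstable foliations, that their leaves are planes, cylinders or M\"obius bands, and that the planes are exactly the leaves containing no compact center leaf. We give an elementary proof. The asymptotic distance between forward orbits is a metric on the set of strong stable leaves of a center stable leaf, and this makes the center stable leaf a bundle of lines over a line or a circle. The argument does not use Novikov's theorem, H\"older's theorem, or the theorem excluding compact center stable leaves.
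\end{abstract}

\maketitle

\section{Introduction}

\subsection{The setting}
Partially hyperbolic diffeomorphisms go back to M. Brin and Y. Pesin~\cite{BP}. In dimension three, attempts to classify them usually begin with the structure of the center stable and center unstable leaves. C. Bonatti and A. Wilkinson~\cite{BW} singled out a useful property, \emph{completeness}: inside a center stable leaf, every center leaf meets every strong stable leaf.

Motivated by the examples of C. Bonatti, K. Parwani and R. Potrie~\cite{BPP}, J. Zhang~\cite{Z} established completeness and determined the topology of the leaves whenever the center is neutral. The purpose of this note is to derive that theorem directly from local product structure. The further results of~\cite{Z}, which concern those examples and their generalizations, are not considered here.

\subsection{Statement of the result}
Let $f$ be a $C^1$ partially hyperbolic diffeomorphism of a closed 3-manifold $M$, with splitting $TM=E^s\oplus E^c\oplus E^u$ into line bundles. The center is \emph{neutral} if, for some $K>1$,
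\begin{equation}\label{e.neutral}
K^{-1}\|v\|\leq\|Df^n v\|\leq K\|v\|\qquad\text{for all } v\in E^c \text{ and } n\in\Z.
\end{equation}
Such an $f$ preserves foliations $\cF^{cs}$, $\cF^{cu}$ and $\cF^c$, besides the strong foliations $\cF^{ss}$ and $\cF^{uu}$ (see Section~\ref{s.prelim}). The foliation $\cF^{cs}$ is \emph{complete} if, for every $x\in M$, the set
$$\cF^{ss}(\cF^c(x)):=\bigcup_{z\in\cF^c(x)}\cF^{ss}(z)$$
is the whole leaf $\cF^{cs}(x)$. Completeness of $\cF^{cu}$ is defined in the same way with $\cF^{uu}$.

\begin{mainthm}[Zhang~\cite{Z}]\label{thm.main}
Let $f$ be a partially hyperbolic diffeomorphism of a closed 3-manifold with one-dimensional neutral center. Then:
\begin{itemize}
\item[--] $\cF^{cs}$ and $\cF^{cu}$ are complete;
\item[--] a leaf of $\cF^{cs}$ or of $\cF^{cu}$ is a cylinder or a M\"obius band if it contains a compact center leaf, and is a plane otherwise.
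\end{itemize}
\end{mainthm}

In~\cite{Z}, the first item rests on the description of accessible boundaries in~\cite{BW}. The second rests on the theorem of F. Rodriguez Hertz, J. Rodriguez Hertz and R. Ures~\cite{HHU2} that $\cF^{cs}$ has no compact leaf. That theorem and Novikov's theorem show that the leaves lift to planes in the universal cover. H\"older's theorem on free actions on $\R$ is then applied to their fundamental groups, separately for leaves with and without a compact center leaf. Similar arguments appear in related settings in~\cite[Section 6]{HaHU} and~\cite[Section 3.1]{FU}. Completeness was later extended to topologically neutral centers by C. Bonatti and J. Zhang~\cite{BZ}, and to quasi-isometric centers by S. Martinchich~\cite{M}. The quickest derivation of the three topological types that we know of, in~\cite[Section 3]{EMP}, still starts from~\cite{HHU2}.

The proof below is organized around the quantity
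$$\rho(x,y)=\limsup_{n\to+\infty}\ud_{cs}(f^n(x),f^n(y)),$$
where $x,y$ lie in one center stable leaf $L$ and $\ud_{cs}$ is the leafwise distance. It vanishes along strong stable leaves. It does not vanish on the endpoints of a short center arc, since the iterates of that arc stay almost straight and keep a definite length. Consequently, the strong stable leaves are the fibers of a bundle $L\to Q$, where $Q$ is a line or a circle. This replaces the three theorems just mentioned, and no passage to a cover of $M$ is needed. Apart from standard facts, we quote only the existence of the foliations that appear in the statement.

Several ideas are borrowed. Proving completeness by iterating until local product structure applies is the method of~\cite{Z,BZ}; see also~\cite{M}. The observation on short center arcs is a quantitative form of the local injectivity of the limit center maps of~\cite{BZ}, and G. Ponce~\cite{P} builds metrics on center leaves from distances between iterates. Finally, the construction of a compact center leaf in Lemma~\ref{l.closing} is that of~\cite{Z}. Our contribution is to obtain the bundle structure from $\rho$, and thereby to remove the global foliation theory from the proof.

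\section{Preliminary}\label{s.prelim}

A diffeomorphism $f$ is \emph{partially hyperbolic} if it has a continuous invariant splitting $TM=E^s\oplus E^c\oplus E^u$ and there is $N\geq1$ such that
$$\|Df^Nv^s\|<\min\{1,\|Df^Nv^c\|\}\quad\text{and}\quad\max\{1,\|Df^Nv^c\|\}<\|Df^Nv^u\|$$
for all unit vectors $v^s,v^c,v^u$ of the three bundles at a common point.

\subsection{Invariant foliations}
The bundle $E^s$ is uniquely integrable, and its integral curves form the invariant foliation $\cF^{ss}$; see~\cite{HPS}. Each leaf is a line of infinite length in both directions, and its compact arcs shrink to length zero under forward iteration.

\begin{theorem}[{\cite[Theorem 7.5]{HHU1}}]\label{thm.coherence}
A partially hyperbolic diffeomorphism of a closed manifold satisfying~\eqref{e.neutral} preserves foliations $\cF^{cs}$ and $\cF^{cu}$ tangent to $E^s\oplus E^c$ and $E^c\oplus E^u$.
\end{theorem}

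The center foliation $\cF^c$ is the intersection of these two foliations. Both $\cF^{ss}$ and $\cF^c$ subfoliate $\cF^{cs}$.

Leaves carry their manifold topology. We write $\ud$ for the distance in $M$, $\ud_i$ for the distance inside a leaf of $\cF^i$, and $\cF^i_a(x)$ for the open $\ud_i$-ball of radius $a$ around $x$. A leaf meets a foliation box in countably many plaques, so a continuous map from a manifold to $M$ with values in one leaf is continuous as a map to that leaf. In particular, a path contained in one leaf of $\cF^{cs}$ and in one leaf of $\cF^{cu}$ is a path in a center leaf.

\subsection{Local product structure}
A \emph{center arc} is a $C^1$ immersion of a compact interval into a center leaf. We use three standard consequences of the compactness of $M$ and the continuity of the splitting. None of them involves the dynamics.

\begin{enumerate}
\item[(P1)] There is $\epsilon_0>0$ such that the endpoints of any center arc of length $\ell\leq\epsilon_0$ are at distance at least $\ell/2$ in $M$.
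\item[(P2)] For each $\epsilon>0$ there is $\delta>0$ such that $\cF^{ss}(y)$ meets $\cF^c_\epsilon(x)$ whenever $y\in\cF^{cs}_\delta(x)$.
\item[(P3)] There are $r>0$ and a continuous map
$$(x,y)\mapsto[x,y]\in\cF^{ss}(x)\cap\cF^{cu}(y),$$
defined for $\ud(x,y)<r$, such that $[x,y]=[x',y]$ whenever both are defined and $x'\in\cF^{ss}_r(x)$.
\end{enumerate}

For (P1), note that a short arc lies in a chart where the metric is almost Euclidean and $E^c$ is almost constant. Property (P2) is the uniform transversality of $E^s$ and $E^c$ within center stable leaves. For (P3), fix a small $a>0$. By transversality there is $r\in(0,a)$ such that, for $\ud(x,y)<r$, the set $\cF^{ss}_{2a}(x)\cap\cF^{cu}_a(y)$ is a single point $[x,y]$, which lies in $\cF^{ss}_a(x)$ and varies continuously. The last assertion of (P3) follows from $\cF^{ss}_a(x')\subset\cF^{ss}_{2a}(x)$.

\section{The space of strong stable leaves: Proof of Theorem~\ref{thm.main}}

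Since $f^{-1}$ satisfies the same hypotheses as $f$, it suffices to treat $\cF^{cs}$. The bundle $E^s$ is contracted and its angle with $E^c$ is bounded below. We may therefore enlarge $K$ so that $\|Df^n|_{E^s\oplus E^c}\|\leq K$ for all $n\geq0$. Put $\epsilon=\epsilon_0/K$, and let $\delta$ be given by (P2).

On each center stable leaf, the function $\rho$ of the introduction is a pseudo-metric, and
\begin{equation}\label{e.rho}
\rho(x,y)\leq K\,\ud_{cs}(x,y),\qquad\rho(f(x),f(y))=\rho(x,y).
\end{equation}
It vanishes when $y\in\cF^{ss}(x)$. By the triangle inequality, $\rho(x,y)$ depends only on the strong stable leaves of $x$ and $y$.

\begin{lemma}\label{l.rho}
Let $x,y$ lie in the same center stable leaf.
\begin{enumerate}
\item[(a)] If a center arc of length $\ell\leq\epsilon$ joins $x$ to $y$, then $\rho(x,y)\geq\ell/(2K)$.
\item[(b)] If $\rho(x,y)<\delta$, then $y\in\cF^{ss}(\cF^c(x))$.
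\item[(c)] If $\rho(x,y)=0$, then $y\in\cF^{ss}(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By~\eqref{e.neutral}, each iterate of the arc has length between $\ell/K$ and $\epsilon_0$. Apply (P1) and the inequality $\ud_{cs}\geq\ud$.

(b) Choose $n$ with $\ud_{cs}(f^n(x),f^n(y))<\delta$. By (P2) there is a point
$$z\in\cF^{ss}(f^n(y))\cap\cF^c_\epsilon(f^n(x)).$$
Then $f^{-n}(z)\in\cF^{ss}(y)\cap\cF^c(x)$.

(c) Take $n$ and $z$ as in (b). Now $\rho(f^n(x),z)=\rho(f^n(x),f^n(y))=0$, so (a) forces $z=f^n(x)$. Hence $x\in\cF^{ss}(y)$.
\end{proof}

From now on we fix a center stable leaf $L$. The next lemma is the first item of Theorem~\ref{thm.main}.

\begin{lemma}\label{l.complete}
For every center leaf $C\subset L$, one has $\cF^{ss}(C)=L$.
\end{lemma}

\begin{proof}
Let $x\in C$, $y\in\cF^{ss}(x)$ and $y'\in\cF^{cs}_{\delta/K}(y)$. By~\eqref{e.rho}, $\rho(x,y')=\rho(y,y')<\delta$, so $y'\in\cF^{ss}(C)$ by Lemma~\ref{l.rho}(b). Thus $\cF^{ss}(C)$ contains its own $\delta/K$-neighborhood in $L$. It is therefore open and closed in the connected space $L$.
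\end{proof}

Let $Q$ be the set of strong stable leaves in $L$, with the quotient topology, and let $\pi\colon L\to Q$ be the projection.

\begin{lemma}\label{l.bundle}
The space $Q$ is a line or a circle, and $\pi$ is a locally trivial bundle with fiber $\R$. The restriction of $\pi$ to any center leaf in $L$ is a local homeomorphism.
\end{lemma}

\begin{proof}
By Lemma~\ref{l.rho}(c), $\rho$ induces a metric on the set $Q$. Its balls are open in $Q$ by~\eqref{e.rho}. Hence $Q$ is Hausdorff.

Given $x\in L$, orient $E^s$ along the open arc $I=\cF^c_{\epsilon/2}(x)$. Define
$$\Phi\colon I\times\R\to L$$
by letting $\Phi(u,t)$ be the point of $\cF^{ss}(u)$ at signed arc length $t$ from $u$. This map is continuous, because $E^s$ is continuous and uniquely integrable. It sends $\{u\}\times\R$ bijectively onto $\cF^{ss}(u)$. By Lemma~\ref{l.rho}(a), distinct points of $I$ lie on distinct strong stable leaves, so $\Phi$ is injective. By invariance of domain, its image $\pi^{-1}(\pi(I))$ is open in $L$ and $\Phi$ is a homeomorphism onto this image.

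Since $\pi(\Phi(u,t))=\pi(u)$, it follows that $\pi$ maps $I$ homeomorphically onto an open subset of $Q$, and that $\Phi$ trivializes $\pi$ over this subset. Countably many of the sets $\pi^{-1}(\pi(I))$ cover $L$. So $Q$ is a connected, Hausdorff, second countable 1-manifold without boundary, that is, a line or a circle.
\end{proof}

It remains to decide which of the two cases occurs.

\begin{lemma}\label{l.closing}
The space $Q$ is a circle if and only if $L$ contains a compact center leaf.
\end{lemma}

\begin{proof}
By Lemmas~\ref{l.complete} and~\ref{l.bundle}, $\pi|_C\colon C\to Q$ is a surjective local homeomorphism for every center leaf $C\subset L$. If some $C$ is compact, then so is $Q$.

Conversely, suppose that $Q$ is a circle, and take a center leaf $C\subset L$. We may assume that $C$ is a line. Then $\pi|_C$ is not a homeomorphism, so it is not injective. Hence some center arc $\gamma\colon[0,1]\to C$ has both endpoints on one strong stable leaf.

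The arcs $\gamma_n=f^n\circ\gamma$, $n\geq0$, are uniformly Lipschitz by~\eqref{e.neutral}, so a subsequence converges uniformly to a path $\gamma_\infty$ in $M$. This path is closed, because $\ud_{ss}(\gamma_n(0),\gamma_n(1))\to0$. It lies in one leaf of $\cF^{cu}$: in a foliation box, the transverse coordinate is locally constant along each $\gamma_n$, hence along the uniform limit.

Fix $n$ such that $\ud_{ss}(\gamma_n(0),\gamma_n(1))<r$ and $\ud(\gamma_n(t),\gamma_\infty(t))<r$ for all $t$, and put
$$\sigma(t)=f^{-n}\big([\gamma_n(t),\gamma_\infty(t)]\big),\qquad t\in[0,1].$$
By (P3), $\sigma$ is continuous, $\sigma(0)=\sigma(1)$, and
$$\sigma(t)\in\cF^{ss}(\gamma(t))\cap\cF^{cu}\big(f^{-n}(\gamma_\infty(0))\big).$$
So $\sigma$ lies in $L$ and in one center unstable leaf, and is therefore a closed path in a center leaf $C'\subset L$. It is locally injective, because $\pi\circ\sigma=\pi\circ\gamma$ is. A locally injective path in a line is strictly monotone and cannot be closed. Hence $C'$ is a circle.
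\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm.main}]
Completeness is Lemma~\ref{l.complete}. For the second item we apply Lemmas~\ref{l.bundle} and~\ref{l.closing}. If $L$ contains no compact center leaf, it is a bundle with fiber $\R$ over a line, hence a plane. Otherwise it is a bundle with fiber $\R$ over a circle. It is then a cylinder if the monodromy preserves orientation, and a M\"obius band if the monodromy reverses it.
\end{proof}

\begin{Remark}
The dimension of $E^u$ plays no role in the argument for $\cF^{cs}$. The conclusions about $\cF^{cs}$ therefore hold on closed manifolds of any dimension, provided that the center is neutral and $\dim E^s=\dim E^c=1$.
\end{Remark}

\end{document}
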